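\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{rmk}[lemma]{Remark}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\renewcommand{\L}{\mathbb{L}}
\renewcommand{\k}{\Bbbk}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\s}{\sigma}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\End}{\operatorname{End}}
\renewcommand{\phi}{\varphi}

\begin{document}

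\title{Izumi's Theorem for noncommutative domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the theorem of Izumi and Rees, the order of a product in a complete local domain is bounded linearly by the orders of the factors. We determine when this survives without commutativity. For a complete local noetherian domain $R$ of any characteristic, the linear bound holds in every domain which is a finite $R$-algebra if and only if $\dim R\le 2$. As soon as $\dim R\ge3$ there is a quaternion order in which the order of a product can be exponential in the orders of the factors. It is built from Poincar\'e series on a Hilbert modular cusp.

We also show that a two-sided form of Izumi's theorem holds in every dimension. Finally we apply the results to Artin approximation. Over a power series ring of characteristic different from two, the Artin function of an anisotropic ternary quadratic form is linearly bounded in dimension two and at most exponential in any dimension. Exponential growth occurs in every dimension greater than two.
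\end{abstract}

\subjclass[2020]{Primary: 13A18, 16H10. Secondary: 13B40, 16W60}

\maketitle

\section{Introduction}

Let $(R,\m,\k)$ be a complete local noetherian commutative domain with field of fractions $\K$. For an element $a$ of a finite $R$-module $M$ put
$$
\ord(a):=\sup\{n\mid a\in\m^nM\}.
$$

\begin{definition}
A \emph{domain finite over $R$} is an associative ring $A$ without zero divisors which contains $R$ in its center and is finitely generated as an $R$-module.
\end{definition}

For such a ring, $D:=A\otimes_R\K$ is a finite-dimensional division algebra over $\K$.

\begin{definition}
The \emph{Izumi function} of $A$ is
$$
\beta_A(h):=\sup\{\ord(ab)\mid a,b\in A,\ \ord(a)\le h,\ \ord(b)\le h\}.
$$
We say that $A$ satisfies \emph{Izumi's inequality} if $\beta_A$ is bounded by an affine function, that is, if for some constant $C$
$$
\ord(ab)\le C\,(\ord(a)+\ord(b)+1)\qquad\forall a,b\in A\setminus\{0\}.
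$$
\end{definition}

This is a quantitative form of the absence of zero divisors. Our starting point is the following theorem.

\begin{theorem}[\cite{Iz}, \cite{Re}; see also \cite{HS}]\label{Izumi}
Every commutative domain finite over $R$ satisfies Izumi's inequality.
\end{theorem}

In valuative terms, Theorem \ref{Izumi} compares divisorial valuations with the $\m$-adic order. Rond and Spivakovsky extended this comparison as follows. A valuation $\nu$ of $\K$ is \emph{centered in $R$} if $\nu\ge0$ on $R$ and $\nu>0$ on $\m$. It is \emph{Abhyankar} if, moreover, its rational rank and its residual transcendence degree over $\k$ add up to $\dim R$. Its semigroup $\nu(R\setminus\{0\})$ is \emph{archimedean} if the multiples of each positive element are cofinal in it.

\begin{theorem}[\cite{RS}]\label{RS}
Assume $\dim R>0$, and let $\nu$ be an Abhyankar valuation centered in $R$, with archimedean semigroup. There is an integer $C$ such that
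$$
\nu(f)\le C\,(\ord(f)+1)\,\nu(\m)\qquad\forall f\in R\setminus\{0\}.
$$
\end{theorem}

These theorems lie behind many linear comparisons of topologies in local algebra. They also gave one of the main positive cases of the linear form of Artin approximation conjectured in \cite{Sp}, that of homogeneous equations in two unknowns \cite{Ro2}, \cite{Hi}. The conjecture itself was disproved by Rond \cite{Ro1}, with a quadratic lower bound.

The proofs of Theorem \ref{Izumi} use normalization and intersection theory on surfaces. These tools do not apply directly to $A$, and a valuation of $\K$ need not extend to $D$. We show that the answer for noncommutative rings depends only on the dimension of $R$.

\begin{theorem}\label{main}
Let $R$ be a complete local noetherian domain. The following conditions are equivalent:
\begin{enumerate}
\item $\dim R\le2$;
\item every domain finite over $R$ satisfies Izumi's inequality.
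\end{enumerate}
More precisely, if $\dim R\ge3$, there exist a domain $A$, free of rank $8$ over $R$, and a constant $c>1$ such that
$$
\beta_A(h)\ge c^{\,h}\qquad\text{for all large }h.
$$
The division algebra $A\otimes_R\K$ is a quaternion algebra over its center.
\end{theorem}

No assumption is made on the characteristic, on the residue field, or on the degree and ramification of $D$. Section \ref{S2} contains the proof. In Section \ref{S3} we describe what remains true in higher dimension, and we find the maximal growth of the Artin function of an anisotropic ternary quadratic form. We do not determine the maximal growth of $\beta_A$ for arbitrary $A$ in dimension at least three.

For (1)$\implies$(2) we show that a failure of the inequality produces $A$-modules of too small a rank on all the infinitesimal neighborhoods of the exceptional curve of a blowing-up. This step is a descent on degrees of vector bundles, in the spirit of Langton \cite{La}. The modules are then lifted by Artin approximation and glued by formal patching. The closest earlier work for the gluing step is that of Harbater, Hartmann and Krashen \cite{HHK} on the index of central simple algebras over the same fields. Theorem \ref{Izumi} is not used in Section \ref{S2}.

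For (2)$\implies$(1) we use the complete local ring of a cusp, described as by Hirzebruch \cite{Hir}, together with an involution which rotates its cycle of exceptional curves. Covers arising from such cycles are a known source of failures of local-global principles \cite{COP}. We write down a two-sided infinite series of norm zero, analogous to the projections of Rieffel in crossed products \cite{Ri}. Its coefficients have exponentially large order, so its truncations are very nearly zero divisors.

\subsection{Conventions}

Rings other than $A$, $D$ and their variants are commutative. The letter $C$ denotes a constant which depends on the rings but not on the elements under consideration, and which may change from line to line. For a matrix $\phi$ over $R$, we write $\delta_i(\phi)$ for the smallest order of an $i\times i$ minor of $\phi$. An \emph{action} of $A$ on a sheaf of modules $\cF$ over an $R$-scheme is a homomorphism of $R$-algebras $A\to\End(\cF)$.

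We use the strong approximation theorem in the following form.

\begin{theorem}[\cite{Gr}, \cite{PP}]\label{SAP}
Let $(O,\n)$ be a complete noetherian local ring or an excellent henselian discrete valuation ring, and fix a finite system of polynomial equations over $O$. For every $c$ there is an $N$ such that every solution modulo $\n^N$ is congruent modulo $\n^c$ to a solution in $O$.
\end{theorem}

\section{Proof of Theorem \ref{main}}\label{S2}

Two remarks will be used throughout.

\begin{rmk}\label{change}
If $R$ is finite over a complete local subring $(R_0,\m_0)$, then $\m^e\subset\m_0R\subset\m$ for some $e$. So each of the $\m$-adic and $\m_0$-adic orders is bounded by an affine function of the other. If $M\subset M'$ are finite $R$-modules, the orders of an element of $M$ computed in $M$ and in $M'$ differ by a bounded amount, by the Artin--Rees lemma. Hence Izumi's inequality is not affected by replacing $R$ with $R_0$, and it passes from a finite $R$-algebra to its subalgebras.
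\end{rmk}

\begin{rmk}\label{reduce}
To prove (1)$\implies$(2) we may assume that $R$ is regular of dimension two and that $A$ is free. Indeed, Cohen's structure theorem and Remark \ref{change} make $R$ regular. Passing from $(R,A)$ to $(R[[t]],A[[t]])$ raises the dimension and does not change the order of elements of $A$. Finally, the reflexive hull $\bigcap_{\operatorname{ht}\p=1}A_\p\subset D$ is a ring, finite over $R$, and it is free since $R$ is regular of dimension two.
\end{rmk}

\noindent Proof of Theorem \ref{main}, (1)$\implies$(2). Let $R$ and $A$ be as in Remark \ref{reduce}, and let $n$ be the rank of $A$. Let $Y\to\operatorname{Spec}R$ be the blowing-up of $\m$, let $\I:=\m\O_Y$, and let $Y_j\subset Y$ be defined by $\I^j$. Then $E:=Y_1$ is a projective line over $\k$ and $\I|_E=\O_E(1)$. We write $\eta$ for the generic point of $E$ and $\pi$ for a local generator of $\I$. The valuation of $\O_{Y,\eta}$ restricts to $\ord$ on $R$. For $s\ge0$ we have $H^0(E,\O_E(s))=\m^s/\m^{s+1}$ and $H^1(E,\O_E(s))=0$. Therefore
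\begin{equation}\label{H0}
H^0(Y_j,\O_{Y_j})=R/\m^j.
\end{equation}

The first lemma says that a large gap between the orders of successive minors produces an approximate kernel which is locally free.

\begin{lemma}\label{window}
Let $\phi$ be an $n\times n$ matrix over $R$, and let $1\le i<n$ and $j\ge1$. Assume that $h:=\delta_i(\phi)$ is finite and that
$$
\delta_{i+1}(\phi)\ge N:=2h+j(nh+1).
$$
Put $\V:=\O_Y^n$ and $\cK_l:=\phi^{-1}(\I^l\V)\subset\V$. Then, for some $l$, the image of $\cK_l$ in $\V/\I^j\V$ is a locally free $\O_{Y_j}$-module of rank $n-i$.
\end{lemma}

\begin{proof}
Let $\cB_l$ be the image of $\cK_l$ in $\V/\I\V=\O_E^n$. The $\cB_l$ form a decreasing sequence of vector bundles on $E$. We consider only the $j(nh+1)$ indices $l$ with
$$
h<l\le N-h.
$$
Let $0\le e_1\le\dots\le e_n\le\infty$ be the valuations of the elementary divisors of $\phi$ over $\O_{Y,\eta}$. Since $e_1+\dots+e_s=\delta_s(\phi)$, we have $e_i\le h<l\le e_{i+1}$. The rank of $\cB_l$ is the number of $s$ with $e_s\ge l$, so it equals $n-i$.

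Choose an $i\times i$ minor $\Delta$ of order $h$, and let $J$ be its set of columns. For each column $c\notin J$, Cramer's rule gives a vector $w_c\in R^n$, supported on $J\cup\{c\}$, whose $c$-th entry is $\Delta$. Up to sign, its non-zero entries are $i\times i$ minors of $\phi$, and those of $\phi(w_c)$ are $(i+1)\times(i+1)$ minors. Thus $w_c\in\m^hR^n$ and $\phi(w_c)\in\m^NR^n$, so multiplication by $w_c$ maps $\I^{-h}$ into $\cK_l$. We obtain a map
$$
\O_E(-h)^{n-i}\longrightarrow\cB_l .
$$
It is injective, because on the coordinates outside $J$ it is multiplication by the initial form of $\Delta$. Since its source has the same rank as $\cB_l$, and $\cB_l$ is a subsheaf of a trivial bundle,
$$
-nh\le\deg\cB_l\le0.
$$
A strict inclusion between bundles of the same rank changes the degree. Hence our sequence has at most $nh+1$ distinct terms, and we can find $j$ consecutive equal ones:
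\begin{equation}\label{equal}
\cB_{l-j+1}=\dots=\cB_l .
\end{equation}

We now work in the stalks at a point of $E$. Lift a basis of $\cB_l$ to elements $b_1,\dots,b_{n-i}$ of $\cK_l$, and let $W$ be their span. The $b_s$ are independent modulo $\pi$. Dividing repeatedly by $\pi$, we see that $\sum c_sb_s\in\pi^j\V$ forces $\pi^j$ to divide every $c_s$. So the image of $W$ in $\V/\pi^j\V$ is free of rank $n-i$.

It remains to show that $\cK_l\subset W+\pi^m\V$ for $0\le m\le j$. This is trivial for $m=0$. Suppose it holds for some $m<j$, and write an element of $\cK_l$ as $w+\pi^mw'$ with $w\in W$. Then $w'\in\cK_{l-m}$. By \eqref{equal}, $w'\in W+\pi\V$, which gives the inclusion for $m+1$.
\end{proof}

\begin{lemma}\label{lift}
Let $r\ge1$. Assume that for every $j$ there is a locally free $\O_{Y_j}$-module $\cN_j$ of rank $r$ with an action of $A$. Then $n$ divides $r$.
\end{lemma}

No compatibility between the $\cN_j$ is assumed.

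\begin{proof}
Let $\L$ be the center of $D$. Choose $s\in A$ generating the separable closure of $\K$ in $\L$, and let $g\in R[T]$ be its minimal polynomial. By \eqref{H0}, the characteristic polynomial $\chi_j$ of $s$ on $\cN_j$ has coefficients in $R/\m^j$. Since $g(s)=0$, we can write $g(T)=(T-s)G(T)$ with $G$ monic in $R[s][T]$. Taking determinants gives
$$
g^r=\chi_j\psi_j\quad\text{in }(R/\m^j)[T],
$$
with $\psi_j$ monic. Apply Theorem \ref{SAP} to the equations expressing that $g^r$ is a product of two monic polynomials, the first of degree $r$. As $g$ is irreducible, we find that $\deg g$ divides $r$ and that $\chi_j$ tends $\m$-adically to
$$
\chi:=g^{\,r/\deg g}.
$$
After replacing each $\cN_j$ by the restriction of $\cN_{j'}$ for some large $j'$, we may assume that $\chi_j$ is the reduction of $\chi$ for all $j$.

For a commutative $R$-algebra $O$, call an action of $A$ on $O^r$ \emph{admissible} if $s$ has characteristic polynomial $\chi$. Admissible actions are the solutions in $O$ of a fixed finite system of polynomial equations over $R$.

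\medskip\noindent
\textit{Claim.} Over a field $\K'$ separable over $\K$, any two admissible actions are isomorphic.

\smallskip
Indeed, $\L\otimes_\K\K'$ is reduced, so $D\otimes_\K\K'$ is semisimple. Since $\L$ is purely inseparable over $\K(s)$, the simple factors correspond bijectively to the irreducible factors of $g$ over $\K'$. On each simple module the characteristic polynomial of $s$ is a power of the corresponding factor. Thus $\chi$ determines the multiplicity of every simple module, and the Claim follows.

\medskip
For $P\in E$ let $O_P$ be the completion of $\O_{Y,P}$. The stalks of the $\cN_j$ give admissible actions over $\O_{Y,P}/\pi^j$ for all $j$. By Theorem \ref{SAP} there is an admissible action on $M_P:=O_P^r$ for every closed point $P$.

For the same reason there is an admissible action over the henselization of $\O_{Y,\eta}$. It is defined over an affine \'etale neighborhood $Y'\to Y$ of $\eta$ with trivial residue extension. After shrinking $Y'$, the map $Y'\times_YE\to E$ is an open immersion; let $U$ be its image. Then $Y'\times_YY_j$ is isomorphic to the open subscheme $U_j\subset Y_j$ supported on $U$. We thus have compatible admissible actions on the sheaves $\O_{U_j}^r$. Their limit at $\eta$ is an admissible action on $M_\eta:=O_\eta^r$.

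Let $P$ be one of the finitely many points of $E\setminus U$. Let $O_{P,\eta}$ be the completion of the discrete valuation ring $(O_P)_{(\pi)}$. It is an $O_\eta$-algebra. Its field of fractions $\K'$ is separable over $\K$, because $\O_{Y,P}$ and $(O_P)_{(\pi)}$ are excellent. By the Claim we may identify the $A$-modules $M_P\otimes\K'$ and $M_\eta\otimes\K'$. Put
$$
M_P':=M_P[1/\pi]\cap(M_\eta\otimes O_{P,\eta}).
$$
This module is stable under $A$, and it lies between $\pi^cM_P$ and $\pi^{-c}M_P$ for some $c$, so it is finite over $O_P$. Localizing at $(\pi)$ and completing, we get
\begin{equation}\label{match}
M_P'\otimes O_{P,\eta}=M_\eta\otimes O_{P,\eta}.
\end{equation}

The punctured spectrum of $O_P/\pi^j$ is the spectrum of $O_{P,\eta}/\pi^j$. By formal gluing \cite[Theorem 2.6]{Ar}, the category of coherent sheaves on $Y_j$ is equivalent to that of the following data: a coherent sheaf on $U_j$, a finite $O_P/\pi^j$-module for each $P\notin U$, and isomorphisms between them over the rings $O_{P,\eta}/\pi^j$. Hence \eqref{match} glues $\O_{U_j}^r$ and the $M_P'/\pi^jM_P'$ into a coherent sheaf $\cF_j$ with an action of $A$, and $\cF_{j+1}|_{Y_j}=\cF_j$.

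Since $Y$ is proper over the complete ring $R$, such systems form a category equivalent to that of coherent sheaves on $Y$ \cite[5.1.4]{EGA}. So the $\cF_j$ come from a coherent sheaf $\cF$ on $Y$ with an action of $A$. Its completed stalk at $\eta$ is $M_\eta$. Its stalk at the generic point of $Y$ is therefore a left $D$-module of dimension $r$ over $\K$. Since $D$ is a division algebra of dimension $n$, the Lemma follows.
\end{proof}

By Lemma \ref{lift} we can fix $j$ so large that $A$ acts on no locally free $\O_{Y_j}$-module of rank $r$ with $0<r<n$. Let $b\in A$ be non-zero and let $\phi_b:A\to A$ be right multiplication by $b$. It is injective, and $\delta_1(\phi_b)=\ord(b)$. It commutes with left multiplication, so $A$ acts on the sheaves $\cK_l$ of Lemma \ref{window}. That lemma and the choice of $j$ give
$$
\delta_{i+1}(\phi_b)<(2+jn)\,\delta_i(\phi_b)+j\qquad\text{for }1\le i<n.
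$$
Combining these inequalities, we obtain
\begin{equation}\label{norm}
\ord(\det\phi_b)\le C\,(\ord(b)+1).
\end{equation}
This is a noncommutative version of the norm estimate \cite[Lemma 2.7]{RS}. The adjugate matrix of $\phi_b$ sends $ab$ to $\det(\phi_b)\,a$, and $\ord$ is a valuation on $R$. Hence
$$
\ord(ab)\le\ord(a)+\ord(\det\phi_b)\le\ord(a)+C\,(\ord(b)+1).
$$
This proves (1)$\implies$(2).

\bigskip
\noindent(2)$\implies$(1). We prove the last assertion of the Theorem. We first construct the ring of the cusp over an arbitrary commutative domain $\Lambda$.

Define $v_i\in\Z^2$, $i\in\Z$, and integers $\lambda_n=\lambda_{-n}$ by
\begin{align*}
v_0&=(1,0),& v_1&=(0,1),& v_{i-1}+v_{i+1}&=3v_i,\\
\lambda_0&=2,&\lambda_1&=3,&\lambda_{n-1}+\lambda_{n+1}&=3\lambda_n.
\end{align*}
Induction on $|n|$ gives
\begin{equation}\label{lucas}
v_{i-n}+v_{i+n}=\lambda_nv_i,\qquad\lambda_n\ge2^{|n|},\qquad\lambda_{2n}\ge6|n|+1.
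\end{equation}
We have $\det(v_i,v_{i+1})=1$ for all $i$. Let $\ell_i$ be the linear form equal to $1$ on $v_i$ and $v_{i+1}$. Its values on the successive $v_m$ are
$$
\dots,13,\ 5,\ 2,\ 1,\ 1,\ 2,\ 5,\ 13,\dots
$$
In particular the $v_i$ turn in a constant direction inside the half-plane $\ell_0>0$. So the cones $C_i$ spanned by $v_i$ and $v_{i+1}$ subdivide a convex cone. Let $\Sigma$ be the monoid of lattice points of this cone.

For $\mu=av_i+bv_{i+1}\in C_i$ put $|\mu|:=a+b$. For any $\mu\in\Sigma$ and any $i$ we have $\ell_i(\mu)\ge|\mu|$, with equality exactly when $\mu\in C_i$. It follows that
\begin{equation}\label{super}
|\mu_1+\dots+\mu_m|\ge|\mu_1|+\dots+|\mu_m|,
\end{equation}
with equality exactly when all the $\mu_s$ lie in one cone $C_i$.

Only finitely many $\mu\in\Sigma$ have a given value of $\ell_0$. Therefore the formal sums $\sum_{\mu\in\Sigma}c_\mu e^\mu$, $c_\mu\in\Lambda$, form a ring. It is the completion of the domain $\Lambda[\Sigma]$ graded by $\ell_0$, so it is a domain. Let $S$ be the subring of sums invariant under the lattice automorphism $v_i\mapsto v_{i+4}$. For $\mu\ne0$ let $\theta(\mu)\in S$ be the sum of the monomials in the orbit of $e^\mu$. Put
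$$
X_i:=\theta(v_i)\quad(i\in\Z/4\Z),\qquad x:=X_0+X_2,\qquad y:=X_1+X_3.
$$
The lattice automorphisms sending $v_i$ to $v_{-i}$, $v_{2-i}$ and $v_{i+2}$ induce commuting involutions $\rho$, $\rho'$ and $\s$ of $S$. The first exchanges $X_1,X_3$ and fixes $X_0,X_2$. The second exchanges $X_0,X_2$ and fixes $X_1,X_3$. The third is their product.

Let $F_m\subset S$ consist of the sums supported on $\{|\mu|\ge m\}$. By \eqref{super} this is a multiplicative filtration, and $S$ is complete for it.

\begin{lemma}\label{cusp}
The ring $S$ is free over the power series ring $\Lambda[[x,y]]$, with basis $1,X_0,X_1,X_0X_1$. With $\n:=(x,y)$ we have, for $m\ge2$,
\begin{equation}\label{filt}
F_m=\n^m+\n^{m-1}X_0+\n^{m-1}X_1+\n^{m-2}X_0X_1.
\end{equation}
The defining relations of $S$ are
\begin{equation}\label{rel}
X_0^2-xX_0+u=0,\qquad X_1^2-yX_1+u'=0,
\end{equation}
where $u\in y^3+\n^4$ and $u'\in x^3+\n^4$.
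\end{lemma}

\begin{proof}
By the equality case of \eqref{super},
$$
X_i^aX_{i+1}^b\equiv\theta(av_i+bv_{i+1})\mod F_{a+b+1}\quad(a+b>0),\qquad X_iX_{i+2}\in F_3.
$$
Hence the graded ring of $S$ is $\Lambda[X_0,\dots,X_3]/(X_0X_2,X_1X_3)$. It is free over $\Lambda[x,y]$ with the stated basis. By completeness we obtain the first assertion and \eqref{filt}.

Since $X_0\ne X_2$ and $X_1\ne X_3$ in the domain $S$, the invariants of $\rho$ are spanned by $1$ and $X_0$, and the common invariants of $\rho$ and $\rho'$ are $\Lambda[[x,y]]$. So $u:=X_0X_2$ and $u':=X_1X_3$ lie in $\Lambda[[x,y]]$, and \eqref{rel} holds. By \eqref{lucas},
$$
u\equiv\theta(3v_1)+\theta(3v_3)\equiv y^3\mod F_4,
$$
and in the same way $u'\equiv x^3$ modulo $F_4$.
\end{proof}

For $n\in\Z$ put
$$
f_n:=\theta(\lambda_nv_n)\in F_{\lambda_n}.
$$
Let $z$ be a new variable, fixed by $\s$. For $h\ge1$ define elements of $S[[z]]$ by
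$$
P_h:=\sum_{n\ge-h}f_{2n}\,z^{n+h},\qquad Q_h:=\sum_{n\ge-h}f_{2n+1}\,z^{n+h}.
$$

\begin{lemma}\label{theta}
We have $P_h\,\s(P_h)-z\,Q_h\,\s(Q_h)\in\n^{4^h}S[[z]]$.
\end{lemma}

\begin{proof}
We first show that for every $m\in\Z$
\begin{equation}\label{identity}
\sum_{n+n'=2m}(-1)^nf_n\,\s(f_{n'})=0.
\end{equation}
Put $\epsilon_a:=e^{v_{2a}}$. By \eqref{lucas},
$$
f_n=\sum_{a\text{ even}}\epsilon_a\epsilon_{a+n},\qquad\s(f_{n'})=\sum_{c\text{ odd}}\epsilon_c\epsilon_{c+n'}.
$$
So the left side of \eqref{identity} is the sum of $(-1)^b\epsilon_a\epsilon_b\epsilon_c\epsilon_d$ over the quadruples with $a$ even, $c$ odd and $b+d=a+c+2m$. Each monomial occurs finitely many times. Since $b+d$ is odd, exchanging $b$ and $d$ pairs the terms with opposite signs. This proves \eqref{identity}.

The coefficient of $z^{m+2h}$ in $P_h\s(P_h)-zQ_h\s(Q_h)$ is the part of the sum \eqref{identity} in which $n,n'\ge-2h$. Up to sign it is therefore the sum of the remaining terms. In each of these, one factor lies in $F_{\lambda_{2h+1}}\subset F_{4^h}$ and the other in $F_2$. By \eqref{filt}, $F_{4^h+2}\subset\n^{4^h}S$.
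\end{proof}

We also need to know that $P_h$ is not too small. Let $p_h\in\Lambda[[x,y,z]]$ be its coordinate on the basis element $X_0$. We have $f_0\equiv xX_0$ modulo $F_3$, and $f_{2n}\in F_{6|n|+1}$. So \eqref{filt} gives
\begin{equation}\label{ph}
p_h=z^h(x+c_0)+\sum_{n=1}^hz^{h-n}c_n,\qquad c_0\in\n^2\Lambda[[x,y,z]],\quad c_n\in\n^{6n}.
\end{equation}

Now assume $\dim R\ge3$ and take $\Lambda=\Z$. Fix a valuation $\nu:\K^*\to\Z$ centered in $R$; thus $\ord\le\nu$ on $R$. We are going to specialize $x,y,z$ to elements of $\m$.

A complete local domain of dimension at least two has infinitely many primes of height one. Its regular locus is open and non-empty, so it is regular at all but finitely many of them. Choose a prime $\p\subset R$ of height one with $R_\p$ regular, and $z\in\p$ generating $\p R_\p$. Since $R$ is catenary, $\dim R/\p\ge2$. Choose two distinct primes $\q,\q'$ of height one at which $R/\p$ is regular. Let $w,w'$ be the corresponding valuations of the field of fractions $\kappa$ of $R/\p$. By prime avoidance there are $\alpha,\alpha'\in\m$ with
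$$
w(\alpha)=w'(\alpha')=1,\qquad w(\alpha')=w'(\alpha)=0.
$$
Multiplying $\alpha$ by a power of an element of $\m$ whose image lies outside $\q\cup\q'$, we may assume $\nu(\alpha)\ge\nu(z)$. Put
$$
x:=\alpha^2\alpha',\qquad y:=\alpha\alpha'^2.
$$
This defines a homomorphism $\Z[[x,y,z]]\to R$. Let $S_R:=S[[z]]\otimes_{\Z[[x,y,z]]}R$, and define
\begin{equation}\label{A}
A:=S_R\oplus S_R\,\tau,\qquad\tau^2=z,\qquad\tau f=\s(f)\,\tau\quad(f\in S_R).
\end{equation}
This $R$-algebra is free of rank $8$.

\begin{lemma}\label{domain}
The ring $A$ is a domain.
\end{lemma}

\begin{proof}
We have $w(x)=2$ and $w(y)=1$, so $w(u)=3$ and $w(u')\ge4$. Over the completion $\kappa_w$, the roots of $T^2-xT+u$ have value $3/2$, so this polynomial is irreducible. On the other hand $T^2-yT+u'$ has a root in $\kappa_w$, by Hensel's lemma applied to $T^2-T+u'/y^2$. At $w'$ the two polynomials exchange roles, so the second one is irreducible over $\kappa$. It thus defines a quadratic extension of $\kappa$ inside $\kappa_w$, over which the first remains irreducible. By \eqref{rel}, $S_R\otimes_R\kappa$ is a field.

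In $A_\p$ the element $\tau$ is not a zero divisor, $\tau A_\p=A_\p\tau$, and $\bigcap_m\tau^mA_\p=0$. The quotient $A_\p/\tau A_\p$ is the field $S_R\otimes_R\kappa$. Given non-zero $a,b\in A$, write $a=\tau^ma'$ and $b=b'\tau^{m'}$ with $a',b'\in A_\p\setminus\tau A_\p$. Then $a'b'\ne0$, and so $ab\ne0$.
\end{proof}

In particular $S_R\otimes_R\K$ is a field. The involution $\s$ acts on it non-trivially, and $A\otimes_R\K$ is a quaternion algebra over the fixed field. Consider the elements
$$
a_h:=P_h+Q_h\tau,\qquad b_h:=\s(P_h)-Q_h\tau
$$
of $A$. We have $a_hb_h=P_h\s(P_h)-zQ_h\s(Q_h)$. By Lemma \ref{theta},
$$
\ord(a_hb_h)\ge4^h.
$$
Put $\nu_0:=\min(\nu(x),\nu(y))$. Our choices give $\nu(z)\le\nu_0$ and $\nu(x)<2\nu_0$. Hence $z^hx$ has strictly smaller value than all the other terms in \eqref{ph}. The elements $a_h$ and $b_h$ correspond under an $R$-linear automorphism of $A$, and $p_h$ is a coordinate of $a_h$. Thus
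$$
\ord(b_h)=\ord(a_h)\le\nu(p_h)=h\,\nu(z)+\nu(x).
$$
We conclude that $\beta_A\bigl(h\,\nu(z)+\nu(x)\bigr)\ge4^h$ for all $h\ge1$. Since $\beta_A$ is non-decreasing, Theorem \ref{main} is proved.\qed

\section{Applications}\label{S3}

We first give two substitutes for Izumi's inequality which hold in every dimension. Let $A$ be a domain finite over $R$ and let $Z$ be its center. Then $Z$ is a complete local domain, and its field of fractions $\L$ is the center of $D$.

\begin{lemma}\label{central}
There exist a finite set $\Gamma\subset A$ and a constant $C$ with the following property. For every non-zero $a\in A$ there is an element $a^*\in Z$ which is a sum of terms $paq$ with $p,q\in\Gamma$, and which satisfies $\ord(a^*)\le C\,(\ord(a)+1)$.
\end{lemma}

\begin{proof}
Choose an $\L$-basis of $D$ whose $Z$-span contains $A$, and let $c_i:D\to\L$ be the coordinate functions. Since $D\otimes_\L D^{\mathrm{op}}=\End_\L(D)$, there are a non-zero $\delta\in Z$ and finitely many $p_{ik},q_{ik}\in A$ such that
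$$
\delta\,c_i(a)=\sum_kp_{ik}\,a\,q_{ik}\qquad\forall a\in D.
$$
By Remark \ref{change}, some $c_i(a)$ has order at most $\ord(a)+C$. Take $a^*:=\delta\,c_i(a)$ and apply Theorem \ref{Izumi} to $Z$.
\end{proof}

\begin{corollary}
There exist $g_1,\dots,g_m\in A$ and a constant $C$ such that
$$
\min_{1\le i\le m}\ord(a\,g_i\,b)\le C\,(\ord(a)+\ord(b)+1)\qquad\forall a,b\in A\setminus\{0\}.
$$
\end{corollary}

\begin{proof}
Let the $g_i$ be the products of two elements of $\Gamma$. Then $a^*b^*$ lies in the two-sided ideal generated by the $ag_ib$. So the left side is at most $\ord(a^*b^*)$, which is bounded as required by Theorem \ref{Izumi}.
\end{proof}

\begin{corollary}\label{val}
Assume that $D$ has a valuation $w$ whose restriction $\nu$ to $\K$ is an Abhyankar valuation centered in $R$, with archimedean semigroup. Then $A$ satisfies Izumi's inequality.
\end{corollary}

\begin{proof}
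We may assume $\dim R>0$. The elements of $A$ are integral over $R$, so $w\ge0$ on $A$. Since $\L/\K$ is finite, $w|_\L$ is an Abhyankar valuation centered in $Z$. Its semigroup is archimedean, because every non-zero element of $Z$ divides a non-zero element of $R$ and every non-unit of $Z$ has a power in $\m Z$. Theorem \ref{RS} and Lemma \ref{central} give
$$
w(a)\le w(a^*)\le C\,(\ord(a)+1)\,\nu(\m).
$$
It remains to note that $\ord(ab)\,\nu(\m)\le w(ab)=w(a)+w(b)$.
\end{proof}

\begin{rmk}
For the algebra \eqref{A}, no valuation centered in $R$ extends to $D$. Indeed, such an extension $w$ would be invariant under conjugation by $\tau$. Then $w(X_0)=w(X_2)$, so
$$
2w(x)\ge w(u)\ge3\min(w(x),w(y)).
$$
The same inequality would hold with $y$ on the left, which is absurd.
\end{rmk}

We now turn to Artin approximation. Let $q$ be a form over $R$ which is anisotropic, that is, has no non-trivial zero. Put
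$$
\beta_q(h):=\sup\{\ord q(\xi)\mid\ord(\xi)\le h\}.
$$
Up to a shift by one, this is the Artin function of the equation $q=0$: the smallest $N$ in Theorem \ref{SAP} as a function of $c$. For binary forms over a power series ring it is linearly bounded \cite{Ro2}, \cite{Hi}. The next case is that of conics.

\begin{corollary}\label{conic}
Let $R=\k[[t_1,\dots,t_d]]$ with $\operatorname{char}\k\ne2$.
\begin{enumerate}
\item If $d\le2$, every anisotropic ternary quadratic form $q$ over $R$ satisfies $\beta_q(h)\le C(h+1)$ for some $C$.
\item For any $d$, every such form satisfies $\beta_q(h)\le C^{h+1}$ for some $C$.
\item If $d\ge3$, there exist such a form and $c>1$ with $\beta_q(h)\ge c^{\,h}$ for all large $h$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assertions (1) and (2) depend only on the similarity class of $q$ over $\K$, by Remark \ref{change}.

(1) We may assume $q=\langle-a,-b,ab\rangle$ with $a,b\in R$. Let $A$ be the standard order, free over $R$, in the quaternion algebra $(a,b)$. It is a domain since $q$ is anisotropic. A pure quaternion $\xi$ satisfies $\xi^2=-q(\xi)$, so Theorem \ref{main} applies.

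(2) Since $R$ is factorial, we may assume $q=\langle a_1,a_2,a_3\rangle$ with $a_1a_2a_3$ squarefree. Suppose first that, after renumbering, $q_0:=\langle a_1,a_2\rangle$ is anisotropic modulo some prime factor $\pi$ of $a_3$. Write
$$
q(\xi)=q_0(\xi')+\pi\,q_1(\xi''),\qquad\xi=(\xi',\xi'')\in R^2\times R.
$$
Over $R/\pi$, the functions $\beta_{q_0}$ and $\beta_{q_1}$ are linearly bounded. This follows from Theorem \ref{Izumi}, because $a_1q_0$ is a product of two conjugate linear forms over the domain $(R/\pi)[\sqrt{-a_1a_2}]$, and $q_1$ has one variable.

Consequently, $q(\xi)\in\m^{C(N+1)}$ implies that $\xi'\equiv\pi\zeta'$ modulo $\m^N$ for some $\zeta'$ with $\pi q_0(\zeta')+q_1(\xi'')\in\m^N$. We repeat this step with $q_1$ and enlarge $C$. We find that for all $N$
$$
q(\xi)\in\m^{C(N+1)}\implies\exists\,\zeta\in R^3:\quad\xi\equiv\pi\zeta\bmod\m^N,\quad q(\zeta)\in\m^N.
$$
If $\ord(\xi)\le h<N$, then $\ord(\zeta)\le h-1$. Hence $\beta_q(0)<2C$ and
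$$
\beta_q(h)<C\bigl(\max(h,\beta_q(h-1))+2\bigr)\qquad(h\ge1),
$$
which gives the exponential bound.

If there is no such $\pi$, the quaternion algebra of $q$ has trivial residue at every prime of height one. By purity for the Brauer group \cite{Ce}, its class comes from $\operatorname{Br}(R)=\operatorname{Br}(\k)$. Let $D_0$ be the corresponding division algebra over $\k$. The ring $D_0[[t_1,\dots,t_d]]$ is a domain, so $D_0\otimes_\k\K$ is a division algebra, and it is isomorphic to the quaternion algebra of $q$. Thus $q$ is similar to an anisotropic form with coefficients in $\k$. For such a form $\ord q(\xi)=2\ord(\xi)$.

(3) Write $R=\Lambda[[x,y,t]]$, where $\Lambda$ is a power series ring in $d-3$ variables. Let $S$ be the ring of Lemma \ref{cusp} over $\Lambda$, and extend $\rho,\rho',\s$ to $S[[t]]$ by fixing $t$. The element $\omega:=X_0X_1+X_2X_3$ is fixed by $\s$, and
$$
\omega-\rho(\omega)=(X_0-X_2)(X_1-X_3)\ne0.
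$$
Put $z:=t-\omega$, so that $S[[t]]=S[[z]]$. The element $b:=z\,\rho(z)$ is fixed by $\rho$ and $\rho'$, so it lies in $R$. Write $\mathrm N(f):=f\s(f)$, and define
$$
q(U,V,W):=\mathrm N(U+VX_0)-bW^2=U^2+xUV+uV^2-bW^2.
$$
By Weierstrass division $R/(b)\cong\Lambda[[x,y]][\omega]$. This is a subring of $S$ fixed by $\s$, whereas $X_0$ is not fixed by $\s$. So $b$ is prime and $\mathrm N(U+VX_0)$ is anisotropic modulo $b$. Its non-zero values thus have even $b$-adic valuation, and $q$ is anisotropic.

The elements $P':=P_h\,\rho(P_h)$ and $Q':=Q_h\,\rho(Q_h)$ are fixed by $\rho$, so they lie in $R\oplus RX_0$. Multiplying the congruence of Lemma \ref{theta} by its image under $\rho$ gives
$$
\mathrm N(P')\equiv b\,\mathrm N(Q')\mod\m^{4^h}.
$$
Define $U,V,W\in R$ by $U+VX_0=P'\s(Q')$ and $W=\mathrm N(Q')$. Then
$$
q(U,V,W)=W\bigl(\mathrm N(P')-b\,\mathrm N(Q')\bigr)\in\m^{4^h}.
$$
The coefficient of $z^h$ in $Q_h$ is the fixed non-zero element $f_1$. So $Q_h$ has order at most $h+C$ with respect to the maximal ideal of $S[[z]]$. Now $W$ is the product of the four conjugates of $Q_h$. By Theorem \ref{Izumi} for the commutative domain $S[[t]]$ and Remark \ref{change}, $\ord(W)\le C(h+1)$. Therefore $\beta_q(C(h+1))\ge4^h$ for all $h\ge1$.
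\end{proof}

\end{document}
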